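\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Ob}{\overline{\Omega}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Isoperimetric comparison for log-convex densities]
{Isoperimetric comparison for log-convex densities\\ without symmetry, and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\psi$ be a function on $\R^N$ with $D^2\psi\ge 2c\,\mathrm{Id}$, $c>0$, and $\min\psi=0$. We prove that every set has at least as much perimeter for the density $e^{\psi}$ as the centered ball of the same measure has for the density $e^{c|x|^2}$, and we determine the cases of equality. No symmetry of $\psi$ is assumed. This is the log-convex counterpart of the Bakry--Ledoux comparison with the Gaussian measure. The result holds in convex cones with an additional homogeneous weight; in the half-space the extremal measure is $x_N^k\exp(c|x|^2)\,dx$. It yields sharp P\'olya--Szeg\H o and Faber--Krahn inequalities and a comparison theorem for degenerate elliptic equations.

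\bigskip
\noindent\textsl{Key words:} relative isoperimetric inequalities, log-convex densities, convex cones, optimal transport, degenerate elliptic equations.
\end{abstract}

\maketitle

\section{Introduction}

We study sharp lower bounds for the perimeter with respect to log-convex densities that have no symmetry. Let $N\ge2$, and let $\Omega\subset\R^N$ be an open convex cone with vertex at the origin; $\Omega=\R^N$ is allowed. For a measure $d\mu=\phi\,dx$, with $\phi$ positive and locally Lipschitz in $\Omega$, and a measurable set $M\subset\Omega$, put
\[
P_\mu(M,\Omega)=\int_{\partial^*M\cap\Omega}\phi\,d\mathcal H^{N-1}
\]
if $M$ has locally finite perimeter in $\Omega$, and $P_\mu(M,\Omega)=+\infty$ otherwise. We write $B_r$ for the ball of radius $r$ centered at the origin.

Borell \cite{Bo} proved that the balls $B_r$ are isoperimetric in $\R^N$ for the density $e^{c|x|^2}$, $c\ge0$; see also \cite{BMP,RCBM}. Brock, Chiacchio and Mercaldo \cite{BCM} proved that half-balls are isoperimetric in the half-space for the densities $a\,x_N^ke^{c|x|^2}$, with $a>0$ and $k,c\ge0$, and that no other smooth factorized density has this property. They also showed that, in any cone, all the sets $B_r\cap\Omega$ can be isoperimetric only if the density is the product of a radial and an angular function. So the sharp estimates for elliptic equations that they deduced seem to be tied to very special coefficients.

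For log-concave densities this restriction is removed by the theorem of Bakry and Ledoux \cite{BL}. If $e^\psi dx$ is a probability measure and $D^2\psi\le-2c\,\mathrm{Id}$, then its isoperimetric profile lies above that of the Gaussian measure with density proportional to $e^{-c|x|^2}$. We show that the measures of \cite{Bo} and \cite{BCM} play the same extremal role under the opposite bound on the Hessian.

Our assumptions are the following.
\begin{itemize}
\item[(W)] Either $k=0$ and $w\equiv1$, or $k>0$ and $w\in C(\Ob)$ is positive in $\Omega$, homogeneous of degree $k$, and $w^{1/k}$ is concave.
\item[(C)] The function $\chi:\R^N\to[0,+\infty)$ is convex, $\chi(0)=0$, and $\nabla\chi(x)\in\Ob$ for a.e.\ $x\in\Omega$.
\end{itemize}
The condition on $\nabla\chi$ is void in $\R^N$. In the half-space $\{x_N>0\}$ it holds when $\chi$ is even in $x_N$, and in the orthant when $\chi$ is even in each variable. For $c\ge0$ we set $\psi=c|x|^2+\chi$ and
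\begin{equation}\label{measures}
d\mu=\phi\,dx=w\,e^{\psi}dx,\qquad d\mu_0=\phi_0\,dx=w\,e^{c|x|^2}dx .
\end{equation}
If $M\subset\Omega$ has finite $\mu$-measure, $M^\star$ denotes the set $B_r\cap\Omega$ with $\mu_0(M^\star)=\mu(M)$. Our main result is proved in Section 3.

\begin{theorem}\label{main}
Assume {\rm(W)} and {\rm(C)}, and let $c\ge0$. Every measurable set $M\subset\Omega$ with $0<\mu(M)<+\infty$ satisfies
\begin{equation}\label{iso}
P_\mu(M,\Omega)\ge P_{\mu_0}(M^\star,\Omega).
\end{equation}
If $c>0$, equality holds if and only if $M=M^\star$ up to a null set and $\chi=0$ on $M^\star$.
\end{theorem}

The central case is $\Omega=\R^N$, $w\equiv1$. After moving the minimum point of $\psi$ to the origin, it reads as follows.

\begin{corollary}\label{whole}
Let $c>0$, and let $\psi:\R^N\to\R$ be such that $\psi-c|x|^2$ is convex and $\min\psi=0$. If $M$ has locally finite perimeter and $\int_Me^\psi dx=\int_{B_r}e^{c|x|^2}dx$, then
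\[
\int_{\partial^*M}e^\psi\,d\mathcal H^{N-1}\ge \mathcal H^{N-1}(\partial B_r)\,e^{cr^2}.
\]
Equality holds only if $M$ is a ball $B_r(x_0)$ on which $\psi=c|x-x_0|^2$.
\end{corollary}

For $\chi\equiv0$, inequality \eqref{iso} contains the results of \cite{Bo} and \cite{BCM}, their extension to the orthant \cite{BCM2}, the Lions--Pacella inequality \cite{LP}, and the Euclidean case of the inequality of Cabr\'e, Ros-Oton and Serra \cite{CRS}, from which (W) is taken.

The sharp theory of log-convex densities has so far concerned radial ones. Its main result is Chambers' proof \cite{Ch} of the log-convex density conjecture of \cite{RCBM}; see \cite{FM,MP} for earlier work and \cite{BX1,BX2} for recent results on critical and stable hypersurfaces. The closest predecessor of Corollary \ref{whole} is the paper of Kolesnikov and Zhdanov \cite{KZ}, which contains comparison results based on one-dimensional contractions, in the spirit of \cite{Ca}. Such contractions reduce the corollary to Borell's theorem when $\psi$ is a sum of functions of one variable. For $c=0$, $\Omega=\R^N$ and smooth $\chi$, inequality \eqref{iso} also follows from the recent proof of the Cartan--Hadamard conjecture \cite{OA}, applied to the metric $e^{2\chi/(N-1)}dx^2$. For $c>0$ and general $\psi$ we know of no earlier sharp comparison. In that case the statement is false on Cartan--Hadamard manifolds, and it is also false if $|x|^2$ is replaced by $|x|^p$ with $p>2$ (see Section \ref{sharp}).

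Symmetrization is not available for $\mu$. Our proof uses instead the fact that the profile of $\mu_0$ is concave up to the radius $r_0=\sqrt{(N+k-1)/(2c)}$ and convex afterwards. For sets whose measure lies in the concave range, we apply the divergence theorem to the field
\[
\frac{T}{N+k-1+2c|T|^2},
\]
where $T$ is the Brenier map from $(M,\mu)$ to $(M^\star,\mu_0)$. The use of $T$ goes back to Gromov's proof of the isoperimetric inequality; see \cite{FMP}, and \cite{CGPRS,FI} for cones. What is new is the nonlinear function of $T$, together with two integral inequalities for the \emph{inverse} map which control the term containing $\nabla\psi$. In the convex range we use the unit normal to the level sets of $\psi$, as is done for radial densities in \cite{KZ}. The two fields can be glued without loss. Neither existence nor regularity of isoperimetric sets is needed.

In Section 4 we consider the problem
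\begin{equation}\label{P}
-\dv(\mathbf a(x)\nabla u)=\phi\,f\ \text{ in }G,\qquad u=0\ \text{ on }\partial G\cap\Omega,
\end{equation}
with the natural boundary condition on $\partial G\cap\partial\Omega$. Here $G\subset\Omega$ is open and bounded, $f\in L^2(G,d\mu)$, and $\mathbf a$ is a measurable symmetric matrix with
\[
\phi(x)|\zeta|^2\le\mathbf a(x)\zeta\cdot\zeta\le\Lambda\phi(x)|\zeta|^2\qquad\text{for all }\zeta\in\R^N .
\]
The rearrangement $f^\star$ is the radial function on $G^\star$ defined by $\{f^\star>t\}=\{|f|>t\}^\star$ for $t\ge0$. The bounds of \cite[Theorem 1.2]{BCM} then hold for all the densities \eqref{measures}, with a comparison problem that does not involve $\chi$.

\begin{theorem}\label{pde}
Assume {\rm(W)} and {\rm(C)}, and let $c\ge0$. Let $u$ be the weak solution of \eqref{P}, let $G^\star=B_r\cap\Omega$, and let
\[
v(x)=\int_{|x|}^{r}s^{1-N-k}e^{-cs^2}\int_0^sf^\star(\tau)\,\tau^{N+k-1}e^{c\tau^2}d\tau\,ds ,
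\]
which solves $-\dv(\phi_0\nabla v)=\phi_0f^\star$ in $G^\star$ and vanishes on $\partial B_r\cap\Omega$. Then $u^\star\le v$ a.e.\ in $G^\star$, and
\[
\int_G|\nabla u|^q\,d\mu\le\int_{G^\star}|\nabla v|^q\,d\mu_0\qquad\text{for }0<q\le2 .
\]
\end{theorem}

\section{Weights and vector fields in a cone of $\R^N$}

We first fix the notation for the model measure. Put $n=N+k-1$ and $\sigma=\int_{\partial B_1\cap\Omega}w\,d\mathcal H^{N-1}$, and let
\[
A(s)=\sigma s^ne^{cs^2},\qquad V(s)=\int_0^sA(\tau)\,d\tau,\qquad h(s)=\frac{A'(s)}{A(s)}=\frac ns+2cs .
\]
Thus $A(s)$ and $V(s)$ are the $\mu_0$-perimeter and the $\mu_0$-measure of $B_s\cap\Omega$. Define $I$ by $I(V(s))=A(s)$. Then $I'(V(s))=h(s)$, and \eqref{iso} says that $P_\mu(M,\Omega)\ge I(\mu(M))$. The function $h$ is strictly decreasing on $(0,r_0)$ and strictly increasing on $(r_0,+\infty)$, where
\[
r_0=\sqrt{n/(2c)}\qquad(r_0=+\infty\text{ if }c=0).
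\]

If $k>0$, the function $w^{1/k}$ is concave and homogeneous of degree one, so $w^{1/k}(y)\le\nabla w^{1/k}(x)\cdot y$. Hence, at every point $x\in\Omega$ where $w$ is differentiable,
\begin{equation}\label{conc}
\nabla\log w(x)\cdot y\ge k\Big(\frac{w(y)}{w(x)}\Big)^{1/k}\ge0\quad\text{for }y\in\Ob,
\qquad \nabla\log w(x)\cdot x=k .
\end{equation}
This is the inequality used in \cite{CRS}. It implies that $w\in W^{1,1}(B_r\cap\Omega)$ for every $r$. Indeed, if $B_\delta(e)\subset\Omega$, then \eqref{conc} gives $\delta|\nabla w|\le\nabla w\cdot e$, and the right-hand side is integrable because $w$ is bounded on the convex set $B_r\cap\Omega$. When $k=0$, all terms involving $w$ below are to be omitted.

Let $X\in L^\infty(\Omega;\R^N)$, and let $q$ be measurable and locally bounded below in $\Omega$. We write $\dv_\mu X\ge q$ if
\begin{equation}\label{weak}
\int_\Omega q\,\zeta\,d\mu\le-\int_\Omega X\cdot\nabla\zeta\,d\mu
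\end{equation}
for all Lipschitz functions $\zeta\ge0$ with compact support in $\Omega$. For smooth $X$ this holds with $q=\dv X+\nabla\log\phi\cdot X$. We call $X$ \emph{admissible} if $|X|\le1$ and $X\in\Ob$ almost everywhere. The next lemma holds for any positive, locally Lipschitz density $\phi$.

\begin{lemma}\label{GG}
Let $X$ be admissible and $\dv_\mu X\ge q$. If $\mu(M)<+\infty$ and $q$ is bounded below on $M$, then $\int_Mq\,d\mu\le P_\mu(M,\Omega)$.
\end{lemma}

\begin{proof}
We may assume that the perimeter is finite. Let $0\le\zeta\le1$ be as in \eqref{weak}. Testing \eqref{weak} with the product of $\zeta$ and a mollification of $1_M$, and using Fatou's lemma, we get
\[
\int_Mq\,\zeta\,d\mu\le P_\mu(M,\Omega)-\int_MX\cdot\nabla\zeta\,d\mu .
\]
Choose $\zeta=\zeta_1\zeta_2$, where
\[
\zeta_1=\min\{1,(j\operatorname{dist}(x,\partial\Omega)-1)_+\},\qquad \zeta_2=\min\{1,(2-|x|/j)_+\},
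\]
and $\zeta_1\equiv1$ if $\Omega=\R^N$. Since $\Omega+\Ob\subset\Omega$, the distance from $\partial\Omega$ is nondecreasing in every direction of $\Ob$. Hence $X\cdot\nabla\zeta_1\ge0$, and so $-X\cdot\nabla\zeta\le1/j$. The claim follows as $j\to\infty$.
\end{proof}

For a convex function $u$, the symbol $D^2u$ denotes the Hessian in the sense of Alexandrov. It is the density of the absolutely continuous part of the distributional Hessian, so the Hessians of the mollifications of $u$ converge to it almost everywhere. For a symmetric matrix $H$ and a unit vector $\theta$, we write $H_\theta$ for the restriction of the quadratic form $H$ to $\theta^\perp$. We use polar coordinates $y=s\theta$, with $s=|y|$.

\begin{lemma}\label{two}
Let $u:\R^N\to\R$ be convex, with $S=\nabla u\in\Ob$ almost everywhere. Let $K=B_r\cap\Omega$, and let $a\ge0$ be a smooth function on $[0,r]$. Then
\begin{equation}\label{first}
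\int_Ka(s)\,s\,\big[\tr(D^2u)_\theta+\nabla\log w\cdot S\big]\,w\,dy\le n\int_Ka(s)\,(S\cdot\theta)\,w\,dy .
\end{equation}
Suppose moreover that $S$ maps the Lebesgue measure on $K$ to an absolutely continuous measure. If $g:\R^N\to\R$ is convex and $\nabla g\in\Ob$ a.e.\ in $\Omega$, then
\begin{equation}\label{second}
\int_Ka(s)\,\nabla g(S(y))\cdot y\;w\,dy\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathbf n$ be the exterior normal to $\partial\Omega$ at a point $y$. Then $y\cdot\mathbf n=0$, and $z\cdot\mathbf n\le0$ for all $z\in\Ob$.

Assume first that $u$ is smooth. The field
\[
Z=a(s)\,s\,w\,\big(S-(S\cdot\theta)\theta\big)
\]
is continuous on $\overline K$ and belongs to $W^{1,1}(K)$. It is tangent to the spheres $\partial B_s$, and $Z\cdot\mathbf n\le0$ on $\partial\Omega$. Hence $\int_K\dv Z\,dy\le0$. Since $\nabla w\cdot\theta=kw/s$,
\[
\dv Z=a\,w\,\big[s\tr(D^2u)_\theta+s\,\nabla\log w\cdot S-n\,S\cdot\theta\big],
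\]
and \eqref{first} follows.

Assume also that $g$ is smooth. Put $F=\nabla g\circ S$, which takes values in $\Ob$, and $b(s)=\int_s^ra(\tau)\tau\,d\tau\ge0$. The integral in \eqref{second} equals
\[
-\int_Kw\,F\cdot\nabla b\,dy
=\int_Kb\,\big[w\tr\big(D^2g(S)\,D^2u\big)+\nabla w\cdot F\big]dy-\int_{B_r\cap\partial\Omega}b\,w\,F\cdot\mathbf n\,d\mathcal H^{N-1}.
\]
The trace of a product of two positive semidefinite matrices is nonnegative, and $\nabla w\cdot F\ge0$ by \eqref{conc}. Since $F\cdot\mathbf n\le0$, we obtain \eqref{second}.

For general $u$ we mollify, which preserves the condition $\nabla u\in\Ob$. The integrand on the left of \eqref{first} is nonnegative, so Fatou's lemma applies. The other integrals converge by dominated convergence.

Finally, for general $g$ we use $g_\varepsilon(x)=\int g(x+\varepsilon z)\varrho(z)\,dz$, where $\varrho$ is a mollifier supported in $\Omega$. Then $\nabla g_\varepsilon\in\Ob$ on $\Ob$. Moreover, $\nabla g_\varepsilon\to\nabla g$ locally boundedly at every point where $g$ is differentiable, and hence at $S(y)$ for a.e.\ $y\in K$.
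\end{proof}

We shall use the following form of the theorems of Brenier and McCann; see \cite[Theorems 4.4 and A.1]{Mc} and \cite[Chapters 2 and 4]{Vi}. Let $F\subset\Omega$ be bounded, let $K=B_r\cap\Omega$, and assume $\mu(F)=\mu_0(K)>0$. Then there are convex Lipschitz functions $\varphi$ and $u$ on $\R^N$, with $\nabla\varphi\in\overline K$ and $\nabla u\in\Ob$ almost everywhere, having these properties. The map $\nabla\varphi$ sends $\mu|_F$ to $\mu_0|_K$, and $S=\nabla u$ sends $\mu_0|_K$ to $\mu|_F$. For a.e.\ $y\in K$ the matrix $H=D^2u(y)$ is positive definite and, with $x=S(y)$,
\begin{equation}\label{MA}
\nabla\varphi(x)=y,\qquad D^2\varphi(x)=H^{-1},\qquad \phi(x)\det H=\phi_0(y).
\end{equation}

\section{The isoperimetric comparison}

In this section we prove Theorem \ref{main}. We construct one vector field for the concave part of the profile $I$ and another for the convex part, and then we join them.

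\subsection{Sets of small measure}

For $0<r\le r_0$, with $r$ finite, define
\begin{equation}\label{eta}
\eta(s)=\frac{h(r)}{h(s)}=\frac{h(r)\,s}{n+2cs^2},\qquad 0\le s\le r .
\end{equation}
Then $\eta(0)=0$, $\eta(r)=1$, $\eta'>0$ on $[0,r)$, and
\begin{equation}\label{ode}
\eta'h+\eta h'=0 .
\end{equation}

\begin{proposition}\label{inner}
Let $F\subset\Omega$ be bounded, with $\mu(F)=V(r)$ and $0<r\le r_0$. Let $K$ and $S$ be as in \eqref{MA}. There are an admissible field $X$ and a function $q\ge-|\nabla\psi|$ such that $\dv_\mu X\ge q$ and
\begin{equation}\label{rem}
\int_Fq\,d\mu\ge A(r)+\mathcal R(F),
\end{equation}
where
\[
\mathcal R(F)=\int_K\eta'(|y|)\,\big[\chi(S(y))+c\,|S(y)-y|^2\big]\,d\mu_0(y)\ge0 .
\]
\end{proposition}

\begin{proof}
\textsl{Step 1: The field.} Let $Y(y)=\eta(s)\theta=h(r)\,y/(n+2c|y|^2)$. This map is smooth and sends $\overline K$ into $\overline{B_1}\cap\Ob$. Its differential
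\[
DY=\eta'\,\theta\otimes\theta+\frac\eta s\,(\mathrm{Id}-\theta\otimes\theta)
\]
is positive semidefinite on $\overline K$. Put
\[
X=Y(\nabla\varphi),\qquad q=\tr\big(DY(\nabla\varphi)\,D^2\varphi\big)+\nabla\log\phi\cdot X .
\]
Then $X$ is admissible, and $q\ge-|\nabla\psi|$ by \eqref{conc}. If $\varphi$ is replaced by a mollification, whose gradient still lies in $\overline K$, then \eqref{weak} holds with equality and the trace term is nonnegative. By Fatou's lemma, $\dv_\mu X\ge q$.

\smallskip
\textsl{Step 2: A pointwise inequality.} Fix $y=s\theta\in K$ such that \eqref{MA} holds and $w$, $\chi$ are differentiable at $y$ and at $x=S(y)$. This excludes only a null set. We have
\begin{equation}\label{qx}
q(x)=\eta'\,H^{-1}\theta\cdot\theta+\frac\eta s\big[\tr(H^{-1})_\theta+\nabla\log w(x)\cdot y\big]+\eta\,\nabla\psi(x)\cdot\theta .
\end{equation}
Let $\lambda_1,\dots,\lambda_{N-1}$ be the eigenvalues of $H_\theta$, and set
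\[
\lambda_0=\Big(\frac{w(x)}{w(y)}\Big)^{1/k},\qquad
\lambda=\big(\lambda_0^k\lambda_1\cdots\lambda_{N-1}\big)^{1/n},\qquad \xi=x\cdot\theta .
\]
Cramer's rule and \eqref{MA} give
\begin{equation}\label{rad}
H^{-1}\theta\cdot\theta=\frac{\det H_\theta}{\det H}=\lambda^ne^{\psi(x)-cs^2}\ge1+n\log\lambda+\psi(x)-cs^2 .
\end{equation}
By the Schur complement formula, $(H^{-1})_\theta\ge(H_\theta)^{-1}$. So \eqref{conc} and the inequality between the weighted arithmetic and geometric means yield
\begin{align}
\tr(H^{-1})_\theta+\nabla\log w(x)\cdot y&\ge\sum_{i=1}^{N-1}\frac1{\lambda_i}+\frac k{\lambda_0}\ge\frac n\lambda ,\label{tan1}\\
\tr H_\theta+\nabla\log w(y)\cdot x&\ge\sum_{i=1}^{N-1}\lambda_i+k\lambda_0\ge n\lambda .\label{tan2}
\end{align}
Furthermore,
\[
\psi(x)-cs^2=\chi(x)+c|x-y|^2+2cs(\xi-s),\qquad \nabla\psi(x)\cdot\theta=2c\xi+\nabla\chi(x)\cdot\theta .
\]
Insert these identities, \eqref{rad} and \eqref{tan1} in \eqref{qx}, and write $\xi-s=(\xi-s\lambda)+s(\lambda-1)$. We obtain
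\begin{equation}\label{point}
\begin{split}
q(x)\ge{}&\eta'+\eta h+\eta'\big[\chi(x)+c|x-y|^2\big]\\
&+\eta\,\nabla\chi(x)\cdot\theta+2c(\eta+s\eta')(\xi-s\lambda)+\mathcal E ,
\end{split}
\end{equation}
where
\[
\mathcal E=n\eta'\log\lambda+\frac{n\eta}s\Big(\frac1\lambda-1\Big)+2cs(\eta+s\eta')(\lambda-1).
\]
Since $1/\lambda-1\ge-\log\lambda$ and $\lambda-1\ge\log\lambda$, equation \eqref{ode} gives
\[
\mathcal E\ge\Big[n\eta'-\frac{n\eta}s+2cs\eta+2cs^2\eta'\Big]\log\lambda=s\,(\eta'h+\eta h')\log\lambda=0 .
\]

\smallskip
\textsl{Step 3: Integration.} We have $\int_Fq\,d\mu=\int_Kq(S(y))\,d\mu_0(y)$, so we integrate \eqref{point} with respect to $\mu_0$. First,
\[
\int_K(\eta'+\eta h)\,d\mu_0=\int_0^r(\eta A)'\,ds=A(r).
\]
The next term gives $\mathcal R(F)$. Inequality \eqref{second}, with $g=\chi$ and $a=e^{cs^2}\eta/s$, shows that
\[
\int_K\eta\,\nabla\chi(S)\cdot\theta\,d\mu_0\ge0 .
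\]
Finally, \eqref{tan2} and \eqref{first}, with $a=2c(\eta+s\eta')e^{cs^2}$, show that
\[
\int_K2c(\eta+s\eta')(\xi-s\lambda)\,d\mu_0\ge0 .
\]
This proves \eqref{rem}.
\end{proof}

\subsection{The level sets of $\psi$}

For $c>0$ we define
\[
\rho=\sqrt{\psi/c},\qquad X_\infty=\frac{\nabla\psi}{|\nabla\psi|},\qquad q_\infty=h\Big(\frac{|\nabla\psi|}{2c}\Big)=\frac{2cn}{|\nabla\psi|}+|\nabla\psi| .
\]
For $c=0$ we define $\rho=|x|$, $X_\infty=x/|x|$ and $q_\infty=n/|x|$. In both cases $\rho\ge|x|$, $q_\infty>0$, and $X_\infty$ is the direction of $\nabla\rho$.

\begin{lemma}\label{outer}
The field $X_\infty$ is admissible, and $\dv_\mu X_\infty\ge q_\infty$. The level sets of $\rho$ are null sets. If $c>0$, then $q_\infty\ge h(\rho)$ a.e.\ in $\{\rho\ge r_0\}$, and
\begin{equation}\label{vol}
\mu(\Omega\cap\{\rho<t\})\le V(t)\qquad\text{for all }t>0 ,
\end{equation}
with equality only if $\chi=0$ on $B_t\cap\Omega$.
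\end{lemma}

\begin{proof}
Convexity and $\chi(0)=0$ give $\nabla\chi(x)\cdot x\ge\chi(x)\ge0$. For $c=0$ the assertions follow at once from this and \eqref{conc}.

Let $c>0$. Along each ray $s\mapsto s\theta$ we have, almost everywhere,
\begin{equation}\label{ray}
\partial_s\psi\ge2cs+\frac\chi s=cs+\frac\psi s\ge2c\rho,\qquad\text{that is,}\qquad\partial_s\rho\ge1 .
\end{equation}
Hence the level sets of $\rho$ are null and $|\nabla\psi|/(2c)\ge\rho$. Since $h$ is increasing on $[r_0,+\infty)$, we get $q_\infty\ge h(\rho)$ where $\rho\ge r_0$. From $s\le\rho$ and \eqref{ray} we also get, on each ray,
\[
\int_{\{\rho<t\}}s^ne^{c\rho^2}ds\le\int_{\{\rho<t\}}\rho^ne^{c\rho^2}\partial_s\rho\,ds=\int_0^t\tau^ne^{c\tau^2}d\tau .
\]
Equality forces $\rho=s$ for $s<t$. Multiplying by $w(\theta)$ and integrating in $\theta$ proves \eqref{vol} and its equality case.

The field $X_\infty$ is admissible by (C). Let $\psi_\varepsilon$ be a mollification of $\psi$, and put $X_\varepsilon=\nabla\psi_\varepsilon/\sqrt{\varepsilon+|\nabla\psi_\varepsilon|^2}$. Since $D^2\psi_\varepsilon\ge2c\,\mathrm{Id}$,
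\[
\dv X_\varepsilon=\frac{\tr\big((\mathrm{Id}-X_\varepsilon\otimes X_\varepsilon)D^2\psi_\varepsilon\big)}{\sqrt{\varepsilon+|\nabla\psi_\varepsilon|^2}}\ge\frac{2c(N-1)}{\sqrt{\varepsilon+|\nabla\psi_\varepsilon|^2}} .
\]
Letting $\varepsilon\to0$ in \eqref{weak}, we find
\[
\dv_\mu X_\infty\ge\frac{2c(N-1)+\nabla\log w\cdot\nabla\psi}{|\nabla\psi|}+|\nabla\psi| .
\]
By \eqref{conc} and (C), $\nabla\log w\cdot\nabla\psi=2ck+\nabla\log w\cdot\nabla\chi\ge2ck$. Hence $\dv_\mu X_\infty\ge q_\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Write $\mu(M)=V(r)$. For $t>0$ set
\[
M_t=M\cap\{\rho<t\},\qquad m(t)=\mu(M_t).
\]
The sets $M_t$ are bounded. The function $m$ is continuous and nondecreasing, and it tends to $\mu(M)$ as $t\to+\infty$.

\smallskip
\textsl{Step 1: Joining the two fields.} We claim that, whenever $0<m(t)\le V(r_0)$,
\begin{equation}\label{glue}
P_\mu(M,\Omega)\ge I(m(t))+\mathcal R(M_t)+\int_{M\setminus M_t}q_\infty\,d\mu .
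\end{equation}
Let $X$ and $q$ be given by Proposition \ref{inner} for $F=M_t$. For $\delta>0$ put
\[
\gamma=\min\{1,(\rho-t)_+/\delta\},\qquad Z=(1-\gamma)X+\gamma X_\infty .
\]
The field $Z$ is admissible, because $\overline{B_1}\cap\Ob$ is convex. If $\zeta$ is as in \eqref{weak}, then
\[
-Z\cdot\nabla\zeta=-X\cdot\nabla\big((1-\gamma)\zeta\big)-X_\infty\cdot\nabla(\gamma\zeta)+\zeta\,\nabla\gamma\cdot(X_\infty-X).
\]
The last term is nonnegative, since $\nabla\gamma=|\nabla\gamma|X_\infty$ and $|X|\le1$. Therefore
\[
\dv_\mu Z\ge(1-\gamma)q+\gamma q_\infty .
\]
The right-hand side is bounded below, uniformly for $\delta\le1$, because $\nabla\psi$ is bounded on $\{\rho\le t+1\}$. We apply Lemma \ref{GG} and let $\delta\to0$. Fatou's lemma and \eqref{rem} then give \eqref{glue}.

\smallskip
\textsl{Step 2: The case $r\le r_0$.} Now \eqref{glue} holds for all large $t$. Letting $t\to+\infty$ gives \eqref{iso}. This settles the case $c=0$.

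Suppose that $c>0$ and that equality holds in \eqref{iso}. By \eqref{glue} and Lemma \ref{outer}, for large $t$,
\[
I(\mu(M))-I(m(t))\ge h(t)\,\big(\mu(M)-m(t)\big).
\]
The function $I$ is Lipschitz near $\mu(M)$, while $h(t)\to+\infty$. Hence $m(t)=\mu(M)$ for large $t$, and \eqref{glue} gives $\mathcal R(M_t)=0$. Thus $S(y)=y$ and $\chi(y)=0$ for a.e.\ $y\in B_r\cap\Omega$. So $M=M^\star$ up to a null set, and $\chi=0$ on $M^\star$.

\smallskip
\textsl{Step 3: The case $r>r_0$.} Here $c>0$. Choose $t_0$ with $m(t_0)=V(r_0)$. By \eqref{vol}, for every $t\ge t_0$,
\[
r_0\le V^{-1}(m(t))\le t .
\]
In particular $t_0\ge r_0$, and $h(t)\ge h(V^{-1}(m(t)))=I'(m(t))$ for $t\ge t_0$. Consequently
\begin{equation}\label{tail}
\int_{M\setminus M_{t_0}}q_\infty\,d\mu\ge\int_{t_0}^{\infty}h(t)\,dm(t)\ge\int_{t_0}^{\infty}I'(m(t))\,dm(t)=I(\mu(M))-I(m(t_0)).
\end{equation}
Together with \eqref{glue} for $t=t_0$, this proves \eqref{iso}.

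If equality holds in \eqref{iso}, then it holds throughout \eqref{tail}. Since $h$ is strictly increasing on $[r_0,+\infty)$, we get $m(t)=V(t)$ for $dm$-almost every $t>t_0$. Choose such points $t_j$ with $m(t_j)\to V(r)$. Then $t_j\to r$, so $m(r)=V(r)=\mu(M)$. By \eqref{vol}, $M=\Omega\cap\{\rho<r\}$ up to a null set, and $\chi=0$ on $B_r\cap\Omega$. Hence $M=M^\star$.

Conversely, for any $r$, it is clear that $M^\star$ gives equality when $\chi$ vanishes on it. \hfill$\Box$

\subsection{A linear inequality in the case $c=0$}

For $c=0$ the same method gives a stronger inequality, in which the density need only be convex.

\begin{proposition}\label{HH}
Assume {\rm(W)}. Let $g:\R^N\to[0,+\infty)$ be convex, with $\nabla g\in\Ob$ a.e.\ in $\Omega$. If $M\subset\Omega$ is a bounded set of finite perimeter and $\int_Mw\,dx=\int_{B_r\cap\Omega}w\,dx>0$, then
\[
\int_Mg\,w\,dx\le\frac r{N+k}\int_{\partial^*M\cap\Omega}g\,w\,d\mathcal H^{N-1}.
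\]
\end{proposition}

\begin{proof}
Replacing $g$ by $g+\varepsilon$, we may assume $g>0$. Let $\varphi$ and $S$ be as in \eqref{MA} for $F=M$ and $\phi=\phi_0=w$. By \eqref{conc}, \eqref{MA} and the inequality of the means,
\[
\Delta\varphi+\nabla\log w\cdot\nabla\varphi\ge N+k\qquad\text{a.e.\ in }M .
\]
Arguing as in Step 1 of Proposition \ref{inner}, we apply Lemma \ref{GG} to the density $gw$ and the field $\nabla\varphi/r$. This gives
\[
r\int_{\partial^*M\cap\Omega}g\,w\,d\mathcal H^{N-1}\ge(N+k)\int_Mg\,w\,dx+\int_{B_r\cap\Omega}\nabla g(S(y))\cdot y\;w\,dy .
\]
The last integral is nonnegative by \eqref{second}.
\end{proof}

For $\Omega=\R^N$ and $w\equiv1$ this is a Hermite--Hadamard inequality of the kind studied in \cite{St} and, for subharmonic $g$, in \cite{LS}. For nonnegative convex $g$ the best constant is therefore the isoperimetric one, and $M$ need not be convex.

\subsection{On the hypotheses}\label{sharp}

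The examples below show that the main assumptions are needed. An integration by parts gives, for $c>0$, $p\ge2$ and $\alpha\ge0$,
\begin{equation}\label{asym}
\frac{r^\alpha e^{cr^p}}{\int_0^rs^\alpha e^{cs^p}ds}=cp\,r^{p-1}+\frac{\alpha+1-p}r+o\Big(\frac1r\Big)\qquad\text{as }r\to+\infty .
\end{equation}

\begin{remark}\label{const}
The condition $\chi(0)=0$ cannot be dropped when $c>0$. Take $\chi\equiv\beta>0$. Then $B_r\cap\Omega$ has $\mu$-measure $V(r')$, with $r'=r+(\beta+o(1))/(2cr)$. Its ratio of perimeter to measure is $A(r)/V(r)$. By \eqref{asym}, $A(r')/V(r')-A(r)/V(r)=(\beta+o(1))/r$. So \eqref{iso} fails for large $r$.
\end{remark}

\begin{remark}
Corollary \ref{whole} fails on Cartan--Hadamard manifolds. Consider on $\R^N$ the metric $ds^2+\ell(s)^2d\theta^2$, where $\ell$ is smooth and convex, $\ell(s)=s$ near $0$, and $\ell(s)=2s-1$ for large $s$. Its sectional curvature is nonpositive. Since $s\ell'\ge\ell$, the function $\psi=cs^2$ has Hessian at least $2c$. The expansion \eqref{asym}, with $p=2$ and $\alpha=N-1$, remains true if $s^{N-1}$ is replaced by $\ell(s)^{N-1}$. Hence the computation of Remark \ref{const} applies, with $\beta=(N-1)\log2$.
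\end{remark}

\begin{remark}
The exponent $2$ cannot be increased. Let $p>2$, and consider centered balls of a fixed measure for the densities $e^{|x|^p+\varepsilon|x|}$ on $\R^N$. Let $r$ be the radius for $\varepsilon=0$. The derivative of their perimeter at $\varepsilon=0$ is a positive multiple of
\[
r^Ne^{r^p}-\Big(p\,r^{p-1}+\frac{N-1}r\Big)\int_0^rs^Ne^{s^p}ds .
\]
By \eqref{asym} this is negative for large $r$. We do not know whether the analogue of Theorem \ref{main} holds for the models $e^{|x|^p}$ with $1\le p<2$.
\end{remark}

\begin{remark}
The condition on $\nabla\chi$ cannot be omitted. Let $\Omega=\{x_N>0\}$, $w=x_N^k$ with $k>0$, and $c=0$. Take $\chi=\varepsilon g$ with $g=(x_1-Lx_N)_+$, and let $M$ be the unit half-ball centered at $Re_1$. The quantity $P_\mu(M,\Omega)-I(\mu(M))$ vanishes for $\varepsilon=0$, and its derivative there is
\[
\int_{\partial M\cap\Omega}g\,w\,d\mathcal H^{N-1}-n\int_Mg\,w\,dx .
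\]
If first $L\to+\infty$ and then $R\to+\infty$, the quotient of the two integrals tends to $N-1<n$. So the derivative is negative for suitable $L$ and $R$.
\end{remark}

\section{Application to degenerate elliptic equations}

\subsection{Rearrangements}

Once Theorem \ref{main} is known, the arguments of this section are those of Talenti \cite{Ta}; see also \cite{BCM}, and \cite{BS} for the weighted $p$-Laplacian. For a measurable function $u$ on $G$, extended by zero to $\Omega$, let
\[
m_u(t)=\mu(\{|u|>t\}),\qquad u^*(l)=\inf\{t\ge0:\ m_u(t)\le l\}.
\]
Then $u^\star(x)=u^*(V(|x|))$, and $\int_G|u|^pd\mu=\int_{G^\star}(u^\star)^pd\mu_0$ for all $p>0$.

Let $\mathcal L(G)$ be the space of Lipschitz functions on $\Omega$ that vanish on $\Omega\setminus G$, and let $\mathcal V(G)$ be its closure in $W^{1,2}(\Omega,d\mu)$. For $u\in\mathcal V(G)$, the coarea formula and Theorem \ref{main} give
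\begin{equation}\label{coarea}
-\frac d{dt}\int_{\{|u|>t\}}|\nabla u|\,d\mu=P_\mu(\{|u|>t\},\Omega)\ge I(m_u(t))\qquad\text{for a.e.\ }t>0 .
\end{equation}

\begin{corollary}\label{PS}
For $1\le p<+\infty$ and $u\in\mathcal L(G)$,
\[
\int_G|\nabla u|^p\,d\mu\ge\int_{G^\star}|\nabla u^\star|^p\,d\mu_0 .
\]
Consequently, the first eigenvalue
\[
\lambda_p(G,\mu)=\inf_{0\ne u\in\mathcal L(G)}\frac{\int_G|\nabla u|^p\,d\mu}{\int_G|u|^p\,d\mu}
\]
satisfies $\lambda_p(G,\mu)\ge\lambda_p(G^\star,\mu_0)$.
\end{corollary}

\begin{proof}
Let $L$ be the Lipschitz constant of $u$. Integrating \eqref{coarea} shows that $u^*$ is locally Lipschitz, with $I\,|(u^*)'|\le L$. Thus $u^\star\in\mathcal L(G^\star)$. By \eqref{coarea} and H\"older's inequality, for a.e.\ $t\in(0,\sup|u|)$,
\[
-\frac d{dt}\int_{\{|u|>t\}}|\nabla u|^p\,d\mu\ge I(m_u(t))^p\,(-m_u'(t))^{1-p}.
\]
For $u^\star$ and $\mu_0$, which have the same distribution function, this is an equality. It remains to integrate in $t$.
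\end{proof}

\subsection{Comparison result}

A weak solution of \eqref{P} is a function $u\in\mathcal V(G)$ such that
\[
\int_G\mathbf a\nabla u\cdot\nabla\zeta\,dx=\int_Gf\zeta\,d\mu\qquad\text{for all }\zeta\in\mathcal V(G).
\]
The ratio $I(l)/l$ has a positive lower bound on $(0,\mu(G)]$. So \eqref{coarea}, applied to the square of a function in $\mathcal L(G)$, gives a Poincar\'e inequality in $\mathcal V(G)$. By the Lax--Milgram theorem, the solution exists and is unique.

\medskip
\noindent\textsl{Proof of Theorem \ref{pde}.}
Put $\Phi(l)=\int_0^lf^*(\tau)\,d\tau$. We test the equation with truncations of $u$, and use the ellipticity and the Hardy--Littlewood inequality. For a.e.\ $t\in(0,\operatorname{ess\,sup}|u|)$ this gives
\begin{equation}\label{energy}
-\frac d{dt}\int_{\{|u|>t\}}|\nabla u|^2\,d\mu\le\Phi(m_u(t)).
\end{equation}
By \eqref{coarea}, \eqref{energy} and the Cauchy--Schwarz inequality,
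\begin{equation}\label{ode2}
1\le\frac{\Phi(m_u(t))}{I(m_u(t))^2}\,(-m_u'(t)).
\end{equation}
Integrating in $t$ and substituting $l=V(s)$, we obtain
\[
u^\star(x)\le\int_{V(|x|)}^{\mu(G)}\frac{\Phi(l)}{I(l)^2}\,dl=\int_{|x|}^r\frac{\Phi(V(s))}{A(s)}\,ds=v(x).
\]

For $0<q\le2$, H\"older's inequality, \eqref{energy} and \eqref{ode2} give
\[
-\frac d{dt}\int_{\{|u|>t\}}|\nabla u|^q\,d\mu\le\Phi(m_u)^{q/2}(-m_u')^{1-q/2}\le\Big(\frac{\Phi(m_u)}{I(m_u)}\Big)^q(-m_u').
\]
Since $|\nabla v|=\Phi(V(|x|))/A(|x|)$, it follows that
\[
\int_G|\nabla u|^q\,d\mu\le\int_0^{\mu(G)}\Big(\frac{\Phi(l)}{I(l)}\Big)^qdl=\int_{G^\star}|\nabla v|^q\,d\mu_0 .
\]
\hfill$\Box$

\end{document}
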